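\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal L}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\cI}{\mathcal I}
\newcommand{\fg}{\mathfrak g}
\newcommand{\hd}{\tfrac d2}
\newcommand{\hf}{\tfrac12}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\er}{(\epsilon\cdot r)}

\title{The $T^{\mu\nu}$ of free conformal fields of any spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a single formula for the off-shell primary energy-momentum tensor of a free conformal field of arbitrary spin and scaling dimension. It dresses the kinetic kernel with a Wilson line of the linearized Cartan connection along an AdS geodesic. The formula holds for every local or nonlocal theory in odd $d\ge3$, and for local theories of order less than $d$ in even $d\ge4$. For scalars it reduces to a recently found Gegenbauer sum. For fermions it gives a two-term vertex, which is unique for $d\ge4$. We also determine, for all spins and all $d\ge3$, which local theories have no local primary $T^{\mu\nu}$: they are exactly those built on the long operators in even $d$, other than $(-\partial^2)^{d/2}$. These operators therefore have no Weyl-covariant extension, which proves a conjecture of Gover and Hirachi. In particular, in even $d$ no power of the Dirac operator of order greater than $d$ can be made Weyl-covariant.
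\end{abstract}

\section{Summary}

The conformal scalars are the first members of a much larger family of quadratic conformal actions. Take $d\ge3$. A field $\phi$ has \emph{type} $(\Delta,V)$ if it has scaling dimension $\Delta$ and takes values in the irreducible $\mathrm{Spin}(d)$ representation $V$, whose highest weight we write as $(\ell_1,\ell_2,\dots)$. Any conformally covariant operator $G\neq0$ from type $(\Delta,V)$ to type $(\Delta',V')$ defines an invariant Euclidean action
\begin{equation}
S=\int_x\bar\phi\,G\phi ,
\end{equation}
where $\bar\phi$ has type $(d-\Delta',V'^*)$. For a real field one sets $\bar\phi=\phi$ and halves $S$ and $T$. The symbol $G(k)$ is homogeneous of degree $N=\Delta'-\Delta$, and the theory is \emph{local} if the symbol is a polynomial. The family includes higher-derivative and long-range fermions, conformal vectors and forms, and conformal higher spins.

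For $G=(-\partial^2)^\zeta$, the primary energy-momentum (EM) tensor was found by K.~and L.~Fraser-Taliente \cite{FT}, who left fermions and vectors open. Low-order examples had been obtained earlier \cite{OS,SVZ}. Here we treat all spins at once.

A diffeomorphism $\xi$ and a Weyl rescaling $\sigma$ change a field and the flat metric by
\begin{equation}
\cL_{\xi,\sigma}=\xi\cdot\partial+\Sigma(\partial_{[\mu}\xi_{\nu]})+\Delta\sigma,
\qquad
(h_{\xi,\sigma})_{\mu\nu}=2\partial_{(\mu}\xi_{\nu)}-2\sigma\delta_{\mu\nu}.
\end{equation}
The spin matrix $\Sigma$ and the dimension are always those of the field being acted on. For $\eta$ in the algebra $\fg$ of conformal Killing vectors (CKVs), put $\cL_\eta=\cL_{\eta,\,\partial\cdot\eta/d}$. With $G^t$ the transpose of $G$, the four properties of \cite{FT} generalize as follows. The bilinear $T^{\mu\nu}(\bar\phi,\phi)$ should be
\begin{itemize}
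\item[$\mathrm P_{\rm sy}$] symmetric;
\item[$\mathrm P_{\rm co}$] conserved, $\int_xT^{\mu\nu}\partial_\mu\xi_\nu=\int_x[(\cL_{\xi,0}\bar\phi)\,G\phi+(G^t\bar\phi)\,\cL_{\xi,0}\phi]$;
\item[$\mathrm P_{\rm tr}$] traceless on shell, $T^\mu{}_\mu=-(d-\Delta')\,\bar\phi\,G\phi-\Delta\,(G^t\bar\phi)\,\phi$;
\item[$\mathrm P_{\rm pr}$] a primary of dimension $d$, off shell.
\end{itemize}

To state the solution, let $[v,\omega,\lambda,b]_w$ denote the CKV
\begin{equation}\label{slots}
\eta_\nu(w+\rho)=v_\nu+\rho^\mu\omega_{\mu\nu}+\lambda\rho_\nu+(b\cdot\rho)\rho_\nu-\hf\rho^2b_\nu .
\end{equation}
We call $v,\omega,\lambda,b$ its four \emph{slots} at the point $w$. Then, for a symmetric source $h_{\mu\nu}$ and $r=x-y$,
\begin{subequations}\label{main}
\begin{align}
-\hf\int_xh_{\mu\nu}T^{\mu\nu}&=\hf\int_xh^\mu{}_\mu\,\bar\phi\,G\phi+\int_{x,y}\bar\phi(x)\,G(x-y)\,\big(\cL_{X_h(x,y)}\phi\big)(y),\label{mainT}\\
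X_h(x,y)&=\int_0^1\!dt\,r^\mu\Big[a_\mu+\sum_{n\ge1}\frac{\big(-\frac14t(1-t)r^2\big)^n}{n!\,(2-\hd)_n}(\partial^2)^{n-1}\partial^\nu F_{\nu\mu}\Big](y+tr),\label{mainX}\\
a_\mu(w)&=\big[\hf h_{\mu\nu},\ \partial_{[\alpha}h_{\beta]\mu},\ 0,\ P_{\mu\nu}\big]_w .\label{maina}
\end{align}
\end{subequations}
Here $P_{\mu\nu}$ is the linearized Schouten tensor of $h$, $a$ is a $\fg$-valued one-form, and $F_{\mu\nu}=\partial_\mu a_\nu-\partial_\nu a_\mu$. The CKV $X_h(x,y)$ is held fixed while it acts on $\phi$. It is the same for every theory.

We prove four results.
\begin{enumerate}
\item \textbf{Construction.} In odd $d$, \eqref{main} has all four properties for every $G$, and it is local whenever $G$ is. For nonlocal $G$ it is \emph{regular}, meaning a power series in the momentum $s$ carried by $T$, and it converges for small $s$. In even $d$ it gives a local solution for every local $G$ with $N<d$, provided one evaluates it for symbolic $d$ first.

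\item \textbf{Uniqueness.} Suppose $d\ge4$ and $\ell_1+\ell_1'<2$, as for scalars and spinors. Then \eqref{main} is the only regular solution in odd $d$, and the only local solution when $N<d$.

\item \textbf{Scalars and fermions.} The Ward identities fix everything except the transverse-traceless (TT) part. So let $h_{\mu\nu}=\epsilon_\mu\epsilon_\nu e^{is\cdot x}$ with $\epsilon^2=\epsilon\cdot s=0$. Let $\phi$ carry momentum $p$, and put $p'=p+s$ and $M=|p||p'|$. The vertex of the right-hand side of \eqref{mainT} is
\begin{align}
G(k)=(k^2)^\zeta:&\qquad E(p',p)=-(\epsilon\cdot p)^2\,\cY_\zeta,\label{scalar}\\
G(k)=\slashed k\,(k^2)^m:&\qquad E(p',p)=-\hf(\epsilon\cdot p)\big[\cY_{m+1}\,\slashed\epsilon+\cY_m\,\slashed p'\slashed\epsilon\slashed p\big],\label{fermion}
\end{align}
for real $\zeta$ and $m$, where
\begin{equation}\label{Ysum}
\cY_\zeta=\sum_{j\ge1}\frac{d}{d+2-2j}\,(s^2)^{j-1}M^{\zeta-j}\,C^{(j)}_{\zeta-j}\Big(\frac{p\cdot p'}{M}\Big).
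\end{equation}
Equation \eqref{scalar} is the tensor of \cite{FT} with its two nonlocal parameters set to zero. That paper asked whether this choice is special. By result 2, in odd $d\ge5$ it is the only regular one.

\item \textbf{The complete list of obstructions.} Call a local $G$ \emph{long} if
\begin{equation}\label{long}
d\text{ is even},\qquad \Delta=-\ell_0,\qquad \Delta'=d+\ell_0,\qquad \ell_0-\ell_1\in\{0,1,2,\dots\}.
\end{equation}
For any local $G$ the following are equivalent:
\begin{enumerate}
\item a local $T^{\mu\nu}$ with the four properties exists;
\item $G$ has a Weyl-covariant extension to all metrics;
\item $G$ is not a long operator with $\ell_0>0$.
\end{enumerate}
For example, $\slashed\partial^{\,2m+1}$ passes exactly when $d$ is odd or $2m+1<d$. Hence \eqref{fermion} covers every local Dirac theory that has a local primary EM tensor.
\end{enumerate}

In result 4, the implication (c)$\Rightarrow$(b) is due to Eastwood and Slov\'ak \cite{ES} and, for $\ell_0=0$, to Graham, Jenne, Mason and Sparling \cite{GJMS}. The new implication is (a)$\Rightarrow$(c). For scalars, (b)$\Rightarrow$(c) is the theorem of Gover and Hirachi \cite{GH}, which extended that of Graham \cite{Gr}. In the introduction of \cite{GH} they conjectured that it holds for all the other long operators too. We know of no earlier proof of this, even for the family of Dirac powers, where the constructions of \cite{HS,Fi} stop at order $d-1$.

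\subsection{Strategy and outline}

We build $T^{\mu\nu}$ out of covariant pieces, so the primary condition never has to be solved as a differential equation. First, $h$ is turned into an abelian $\fg$-valued gauge field, for which diffeomorphisms and Weyl rescalings are gauge transformations. Second, we find a conformally invariant Wilson line between two points. Dressing $G(x-y)$ with this line gives all four properties.

The obstruction comes from zero modes. A long operator annihilates certain polynomials, and inserting these into $T^{\mu\nu}$ would produce a primary current that cannot exist.

Several ingredients are standard. The gauge field is the linearized normal Cartan (tractor) connection \cite{KTN,BEG}. Wilson lines are the usual way to gauge a nonlocal action \cite{Te}. Geodesic integrals of bulk fields are familiar as OPE blocks \cite{Cz,dB}, and gravitational Wilson lines compute conformal blocks \cite{BRS,FKLW}. Tensoring with finite-dimensional representations, as we do for the obstruction, is the idea behind the translation principle \cite{ER}.

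The sections are as follows.
\begin{enumerate}\setcounter{enumi}{1}
\item Section \ref{s2} restates the four properties and lists the results we quote.
\item Section \ref{s3} constructs the gauge field and the Wilson line.
\item Section \ref{s4} proves results 1 and 2, and gives the momentum-space vertex for any spin.
\item Section \ref{s5} proves result 3.
\item Section \ref{s6} proves result 4, using only section \ref{s2}.
\end{enumerate}
Two appendices contain the longer computations.

\subsubsection{Conclusion and discussion}

For local free fields, the first order in $h$ decides whether conformal invariance lifts to Weyl covariance: if a local primary $T^{\mu\nu}$ exists, so does the full curved operator. A pole in a generic-$d$ formula only suggests an obstruction, since some other solution might exist at that $d$. Our nonexistence proof works at fixed $d$ and excludes this possibility.

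Some cases remain outside our formula. In even $d$ we do not claim \eqref{main} for nonlocal theories or for $N\ge d$. For the unobstructed local theories with $N\ge d$, existence rests on \cite{ES,GJMS}. We also omit $d=2$, where the Ward identities alone demand Virasoro covariance of $G$ (see \cite{KM}). Finally, uniqueness cannot hold for all spins: a second-order two-form theory can be given the extra Weyl-tensor coupling $W^{\mu\nu\rho\sigma}\bar\phi_{\mu\nu}\phi_{\rho\sigma}$.

\section{Free conformal fields and Weyl-covariant theories}\label{s2}

We antisymmetrize with weight one and write $(a\wedge b)_{\mu\nu}=a_\mu b_\nu-a_\nu b_\mu$. On vectors $(\Sigma(\omega)v)_\mu=\omega_{\mu\nu}v^\nu$, and on spinors $\Sigma(\omega)=\frac14\omega_{\mu\nu}\gamma^\mu\gamma^\nu$ with $\{\gamma^\mu,\gamma^\nu\}=2\delta^{\mu\nu}$. Then $[\cL_\eta,\cL_{\eta'}]=\cL_{[\eta,\eta']}$, and covariance of $G$ means $\cL_\eta G=G\cL_\eta$.

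\subsection{The four properties as operator identities}

A symmetric $T^{\mu\nu}$ is equivalent to an operator $E(h)$, linear in $h$, defined by
\begin{equation}\label{Edef}
-\hf\int_xh_{\mu\nu}T^{\mu\nu}=\int_x\bar\phi\,\big[\hf h^\mu{}_\mu\,G+E(h)\big]\phi .
\end{equation}
Together, $\mathrm P_{\rm co}$ and $\mathrm P_{\rm tr}$ say that
\begin{equation}\label{WardT}
\hf\int_x(h_{\xi,\sigma})_{\mu\nu}T^{\mu\nu}=\int_x\big[(\cL_{\xi,\sigma}\bar\phi)\,G\phi+(G^t\bar\phi)\,\cL_{\xi,\sigma}\phi\big].
\end{equation}
Moving $\cL_{\xi,\sigma}$ off $\bar\phi$ produces a term $\partial\cdot\xi-d\sigma$, which matches the trace term in \eqref{Edef}. So \eqref{WardT} and $\mathrm P_{\rm pr}$ become, respectively,
\begin{align}
E(h_{\xi,\sigma})&=\cL_{\xi,\sigma}G-G\cL_{\xi,\sigma},\label{W}\\
E(\cL_\eta h)&=\cL_\eta E(h)-E(h)\cL_\eta\qquad(\eta\in\fg),\label{C}
\end{align}
where $h$ has dimension zero.

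A regular $T$ is one with
\begin{equation}\label{reg}
E(h)=\sum_\alpha(\partial^\alpha h_{\mu\nu})\,e^{\mu\nu}_\alpha(-i\partial),
\end{equation}
where each $e_\alpha(k)$ is smooth for $k\ne0$. It is local if the sum is finite and the $e_\alpha$ are polynomials.

We impose \eqref{W} and \eqref{C} for polynomial $h$, $\xi$ and $\sigma$. This is the same as imposing the momentum-space Ward identities order by order in $s$. For local $T$ and $G$ it implies them for all smooth data, because only finitely many derivatives at a point are involved. For nonlocal $G$ we take the Fourier transform of $\phi$ to be smooth and compactly supported away from $k=0$. Polynomials, derivatives and $G$ all preserve this class, so every operator product below is well defined.

\subsection{Review: $T$ from a Weyl-covariant operator}\label{s22}

A \emph{Weyl-covariant extension} of a local $G$ is a natural differential operator $G_g$ which is Weyl-covariant with weights $\Delta,\Delta'$ and equals $G$ at $g=\delta$. Write all fields in the symmetric frame $g^{1/2}$, and let $E(h)$ be the first variation of $G_g$ at $g=\delta$. It is local.

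Perform a diffeomorphism and a Weyl rescaling, and then rotate the frame to make it symmetric again. At $g=\delta$ this changes the metric by $h_{\xi,\sigma}$ and the fields by $\cL_{\xi,\sigma}$, which gives \eqref{W}. For a conformal map with Jacobian $\Omega R$, where $R$ is a rotation, the same operation sends $g$ to $R^TgR$ and $g^{1/2}$ to $R^Tg^{1/2}R$. Its action on the fields is therefore independent of $g$, and varying $g$ gives \eqref{C}. This proves (b)$\Rightarrow$(a) in result 4.

\subsection{Review: covariant differential operators}

We use three known facts.
\begin{itemize}
\item[K1.] For $d$, $\ell_0$ and $V$ as in \eqref{long}, there is exactly one covariant differential operator, up to scale, from type $(-\ell_0,V)$ to a type of dimension $d+\ell_0$. It joins the two ends of a Bernstein--Gelfand--Gelfand resolution \cite{BC,ES}.
\item[K2.] Every local $G$ that is not long has a Weyl-covariant extension \cite{ES}. So does the long operator with $\ell_0=0$, which is $(-\partial^2)^{d/2}$ \cite{GJMS}.
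\item[K3.] For $d\ge4$, consider covariant differential operators of positive order from traceless $h_{\mu\nu}$ of dimension zero to an irreducible type. Up to scale, the only ones are the linearized Weyl tensor (its two halves if $d=4$) and, for even $d$, the linearized obstruction tensor, which has order $d$ \cite{BC,GrH}.
\end{itemize}
The construction itself uses none of these.

\section{Constructing the Wilson line}\label{s3}

\subsection{The metric as a $\fg$-valued gauge field}

From \eqref{slots}, a change of base point acts as
\begin{equation}\label{shift}
[v,\omega,\lambda,b]_w=[\eta(w+\rho),\ \omega+b\wedge\rho,\ \lambda+b\cdot\rho,\ b]_{w+\rho}.
\end{equation}
So a $\fg$-valued function of $w$ has derivative
\begin{equation}\label{deriv}
\partial_\mu[v,\omega,\lambda,b]_w=[\partial_\mu v_\nu-\omega_{\mu\nu}-\lambda\delta_{\mu\nu},\ \partial_\mu\omega+e_\mu\wedge b,\ \partial_\mu\lambda-b_\mu,\ \partial_\mu b]_w ,
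\end{equation}
where $e_\mu$ is a unit basis vector. A CKV $\eta$ acts on $\fg$-valued forms by the Lie derivative in $w$ plus $[\eta,\,\cdot\,]$ on the values. We write this action as $\eta\triangleright{}$.

We claim that the one-form $a(h)$ in \eqref{maina} obeys
\begin{align}
a(h_{\xi,\sigma})&=\mathrm d\Lambda,&\Lambda&=[\xi,\ \partial_{[\mu}\xi_{\nu]},\ \sigma,\ \partial\sigma]_w,\label{a1}\\
a(\cL_\eta h)&=\eta\triangleright a(h)+\mathrm d\kappa,&\kappa&=[0,0,0,c]_w,\label{a2}
\end{align}
for some vector $c$ depending locally on $h$ and $\eta$.

Equation \eqref{a1} follows by inserting $\Lambda$ into \eqref{deriv}. For $h=h_{\xi,\sigma}$ the first slot is $\hf h_{\mu\nu}$. The second is $\partial_\mu\partial_{[\alpha}\xi_{\beta]}-2\partial_{[\alpha}\sigma\,\delta_{\beta]\mu}=\partial_{[\alpha}h_{\beta]\mu}$. The third vanishes, and the fourth is $\partial_\mu\partial_\nu\sigma=P_{\mu\nu}$.

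For \eqref{a2}, call a $\fg$-valued one-form \emph{normal} if, at every $w$, its curl $F_{\mu\rho}(w)$ has vanishing first slot, and its second slot $F_{\mu\rho\,\alpha\beta}$ vanishes on contraction with $\delta^{\mu\alpha}$. The first condition says that the vector field $F_{\mu\rho}(w)$ vanishes at $w$. The second concerns the rotational part of its linearization there. Both are preserved by conformal maps, so $\eta\triangleright{}$ preserves normality.

Take a one-form $[\hf h_{\mu\nu},\omega_{\mu\alpha\beta},0,b_{\mu\nu}]_w$. By \eqref{deriv}, the first condition says that $\hf\partial_\mu h_{\rho\nu}-\omega_{\rho\mu\nu}$ is symmetric in $\mu,\rho$. This is the torsion-free condition, whose only solution is $\omega_{\mu\alpha\beta}=\partial_{[\alpha}h_{\beta]\mu}$. The second condition then reads
\[
(d-2)\,b_{\mu\nu}+\delta_{\mu\nu}\,b^\rho{}_\rho=R^{\rm lin}_{\mu\nu}(h),
\]
whose only solution is $b=P$. Hence $a(h)$ is the unique normal form with first slot $\hf h$ and third slot zero.

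The first slot of a one-form is a $(1,1)$ tensor. So $\eta\triangleright a(h)$ is normal with first slot $\hf\cL_\eta h$. Let $c_\mu$ be its third slot. Adding $\mathrm d\kappa$ cancels that slot, and changes neither the first slot nor the curl. Uniqueness now gives \eqref{a2}.

\subsection{A conformally invariant line}

Let $d$ be odd, and let $A$ be a polynomial one-form with curl $F$. Extend it to hyperbolic space, with metric $(\mathrm dx^2+\mathrm dz^2)/z^2$, as a Maxwell field in the gauge $\cA_z=0$. The equations are
\[
z^{d-3}\partial_z(z^{3-d}\partial_z\cA_\mu)+\partial^\nu(\partial_\nu\cA_\mu-\partial_\mu\cA_\nu)=0,\qquad\partial_z\partial^\mu\cA_\mu=0 .
\]
The first equation fixes the coefficient of $z^{2n}$ from that of $z^{2n-2}$, since $2n(2n+2-d)\ne0$. There is thus exactly one solution which is polynomial in $x$ and $z^2$ and equals $A$ at $z=0$:
\begin{equation}\label{bulk}
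\cA_\mu[A]=A_\mu+\sum_{n\ge1}\frac{(-z^2/4)^n}{n!\,(2-\hd)_n}(\partial^2)^{n-1}\partial^\nu F_{\nu\mu}.
\end{equation}
The second equation holds because $\partial^\nu F_{\nu\mu}$ is divergence-free.

Define $\cW[A](x,y)$ as the integral of $\cA[A]$ along the geodesic $\big(y+tr,\ \sqrt{t(1-t)}\,|r|\big)$ from $y$ to $x$. It is a polynomial in $x$ and $y$. With $L_\eta$ the Lie derivative, it satisfies
\begin{equation}\label{Wprops}
\cW[\mathrm d\Lambda]=\Lambda(x)-\Lambda(y),\qquad
\cW[L_\eta A]=\big(\eta(x)\cdot\partial_x+\eta(y)\cdot\partial_y\big)\cW[A].
\end{equation}
The first identity is immediate.

For the second, extend $\eta$ to the bulk Killing vector $\tilde\eta=(\eta^\mu-\hf z^2b^\mu)\partial_\mu+\frac1d(\partial\cdot\eta)\,z\partial_z$. Then $L_{\tilde\eta}\cA$ is a polynomial Maxwell field with boundary value $L_\eta A$. Its $z$ component is $-z\,b\cdot\cA=\partial_z\chi$, where $\chi$ is polynomial in $x$ and $z^2$ and vanishes at $z=0$. By uniqueness, $L_{\tilde\eta}\cA[A]=\cA[L_\eta A]+\mathrm d\chi$. The last term integrates to zero along the geodesic. Since $\tilde\eta$ moves geodesics to geodesics, and moves their endpoints by $\eta$, the identity follows.

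Now $X_h=\cW[a(h)]$, with $\cW$ applied to each component in a fixed basis of $\fg$. Combining \eqref{a1}, \eqref{a2} and \eqref{Wprops} gives
\begin{equation}\label{Xprops}
X_{h_{\xi,\sigma}}=\Lambda(x)-\Lambda(y),\qquad X_{\cL_\eta h}=\eta\triangleright X_h+\kappa(x)-\kappa(y),
\end{equation}
where $\eta\triangleright X=(\eta(x)\cdot\partial_x+\eta(y)\cdot\partial_y)X+[\eta,X]$.

\section{Solving the four conditions}\label{s4}

\subsection{Odd dimensions}

For a $\fg$-valued polynomial $X=\sum_i\alpha_i(x)\beta_i(y)\,\eta_i$, define the operator
\[
\mathsf E[X]=\sum_i\alpha_i\,G\,\beta_i\,\cL_{\eta_i}.
\]
Equation \eqref{mainT} says that $E(h)=\mathsf E[X_h]$. The covariance of $G$ and the Leibniz rule give
\begin{equation}\label{E1}
\cL_\eta\mathsf E[X]-\mathsf E[X]\cL_\eta=\mathsf E[\eta\triangleright X].
\end{equation}

Next take any polynomial $\Theta(w)=\sum_i\theta_i(w)\eta_i=[v,\omega,\lambda,b]_w$. The operator $D_\Theta=\sum_i\theta_i\cL_{\eta_i}$ equals $v\cdot\partial+\Sigma(\omega)+\Delta\lambda$, so it does not involve the fourth slot. Using $G\cL_{\eta_i}=\cL_{\eta_i}G$ in the first term,
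\begin{equation}\label{E2}
\mathsf E[\Theta(x)-\Theta(y)]=D_\Theta G-GD_\Theta .
\end{equation}
We have $D_\Lambda=\cL_{\xi,\sigma}$ and $D_\kappa=0$. Applying $\mathsf E$ to the two identities \eqref{Xprops} therefore gives \eqref{W} and \eqref{C}.

\subsection{The momentum-space vertex}\label{s42}

Let $h\propto e^{is\cdot x}$, regarded as a generating function for polynomials, and write $E(h)e^{ip\cdot x}=E(p',p)e^{ip'\cdot x}$. Then $X_h=e^{is\cdot y}[v,\omega,\lambda,b]_y$. The slots are power series in $s$ whose coefficients are polynomials in $r$. Multiplying the kernel by $r$ differentiates the symbol, so
\begin{equation}\label{vertex}
E(p',p)=G(k)\big[\,i\,v\cdot p+\Sigma(\omega)+\Delta\lambda\,\big]\Big|_{r=i\overleftarrow{\partial_k},\ k=p'} .
\end{equation}
This is regular. If $G$ is a polynomial, so is each $e_\alpha$ in \eqref{reg}. Its degree is $N-|\alpha|$, so the series stops and $T$ is local.

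To make \eqref{vertex} explicit, split $h=h^{\rm TT}+h_{\xi,\sigma}$, with
\[
\sigma=-\frac{1}{2(d-1)}\Big(h^\mu{}_\mu-\frac{s\cdot h\cdot s}{s^2}\Big),\qquad
is^2\xi_\mu=h_{\mu\nu}s^\nu+\Big(\sigma-\frac{s\cdot h\cdot s}{2s^2}\Big)s_\mu .
\]
By \eqref{W}, the second piece contributes
\begin{equation}\label{gaugepart}
\big[i\xi\cdot p+\tfrac i2\Sigma(s\wedge\xi)+\Delta'\sigma\big]G(p)-G(p')\big[i\xi\cdot p+\tfrac i2\Sigma(s\wedge\xi)+\Delta\sigma\big].
\end{equation}

The TT polarizations are spanned by $\epsilon_\mu\epsilon_\nu$ with $\epsilon^2=\epsilon\cdot s=0$. Put $u=is$, $\tau=t(1-t)$, and
\[
f(\varrho)={}_0F_1\big(;1-\hd;\tfrac14s^2\varrho\big),\qquad\av{\cdots}=\int_0^1dt\,e^{tu\cdot r}(\cdots)\big|_{\varrho=\tau r^2}.
\]
Appendix \ref{appA} shows that the slots to be inserted in \eqref{vertex} are
\begin{equation}\label{TT}
\begin{aligned}
v&=\er\big(\av f-\hf e^{u\cdot r}\big)\epsilon+\er^2\big(\hf\av{tf}\,u-\av{t^2f'}\,r\big),\\
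\omega&=\er\big(\hf\av f\,u-\av{tf'}\,r\big)\wedge\epsilon,\\
\lambda&=\er^2\av{tf'}.
\end{aligned}
\end{equation}
Equations \eqref{vertex}--\eqref{TT} give the whole tensor for any spin.

The functions \eqref{TT} are entire in $r$, of exponential type $O(|s|)$. The symbol $G(k)$ is real analytic for $k\ne0$, being homogeneous and rotation covariant. Cauchy's estimates then show that the series converges when $|s|/|p|$ is small.

\subsection{Even dimensions}

Let $G$ be local, and let $X^{[N]}$ denote the first three slots of $X$ at $y$, truncated at degree $N$ in $r$. Since $N+1$ derivatives kill $G(k)$, the operator $\mathsf E[X]$ depends only on $X^{[N]}$. So does $(\eta\triangleright X)^{[N]}$, because conformal maps preserve both the one-jet of a vector field at $y$ and the order of vanishing at $x=y$.

The truncations of \eqref{Xprops} are identities among finitely many contractions of $r$ with derivatives of $h,\xi,\sigma,\eta$. Their coefficients are rational in $d$. They hold for every odd $d$, and distinct contractions are linearly independent for large $d$. They therefore hold identically in $d$, and so in every dimension where $X_h^{[N]}$ has no pole.

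The split of $h$ introduces only $1/(d-1)$. In \eqref{TT}, the denominator $(1-\hd)_n$ first appears at degree $2n$ in $r$, and it vanishes only for even $d\le2n$. So there is no pole when $N<d$. Equations \eqref{E1} and \eqref{E2} hold in any dimension, which completes the proof of result 1.

\subsection{Uniqueness}

The difference $B(h)$ of two regular solutions obeys \eqref{C} and vanishes on every $h_{\xi,\sigma}$. In particular it ignores the trace of $h$. Suppose $B\ne0$, and let $n$ be the least $|\alpha|$ occurring in its expansion \eqref{reg}. A constant $h$ is pure gauge, so $n>0$.

Let $h$ be homogeneous of degree $n-1$, and let $\eta=[0,0,0,b]_0$. Then $B(h)=0$, so $B(\cL_\eta h)=0$ by \eqref{C}. As $\cL_\eta h$ has degree $n$, only the terms with $|\alpha|=n$ contribute to this equation. Thus, for each fixed $k$, every matrix entry of $\sum_{|\alpha|=n}(\partial^\alpha h)\,e_\alpha(k)$ is a primary linear in $h$. By K3, it is a component of the Weyl tensor or of the obstruction tensor. The latter does not exist in odd $d$, and has too many derivatives to appear in a local solution with $N<d$.

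We obtain a nonzero map from Weyl tensors to $\mathrm{Hom}(V,V')$ which commutes with the $\mathrm{Spin}(d-1)$ fixing $k$. The Weyl tensor has highest weight $(2,2)$, or $(2,\pm2)$ in $d=4$. By the branching rule, each of its $\mathrm{Spin}(d-1)$ components has a highest weight beginning with $2$. But no weight of $\mathrm{Hom}(V,V')$ has an entry greater than $\ell_1+\ell_1'<2$. This contradiction proves result 2.

\section{This $T$ for scalars and fermions}\label{s5}

In both cases $\Delta'=d-\Delta$. Appendix \ref{appA} shows that the slots \eqref{TT} satisfy
\begin{equation}\label{ids}
(u-\partial_r)\cdot v=d\,\lambda,\qquad 2\,r\cdot v=\er^2\av f-r^2\lambda .
\end{equation}
Use the first identity to integrate by parts in $y$ in \eqref{mainT}. The kernel of $E(h)$ becomes $e^{u\cdot y}$ times
\begin{equation}\label{kernel}
v\cdot\partial G(r)+G(r)\,\Sigma(\omega)-\Delta'\lambda\,G(r).
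\end{equation}
It suffices to evaluate this for $r\ne0$ and generic $\zeta$ or $m$. Indeed, each order in $s$ is then a homogeneous distribution of generic degree, which is fixed by its values at $r\ne0$. The resulting symbols are continuous in $\zeta$ and $m$.

\subsection{Agreement with the scalar tensor}

Let $g_\zeta\propto|r|^{-d-2\zeta}$ be the kernel of $(-\partial^2)^\zeta$, so that $g_{\zeta+1}=-4(\hd+\zeta)(\zeta+1)g_\zeta/r^2$. By the second identity in \eqref{ids}, the $\lambda$ terms cancel in \eqref{kernel}. What remains is
\[
-\Delta'\frac{\er^2}{r^2}\,g_\zeta\av f=\frac{\er^2\av{H_\zeta}}{4(\zeta+1)},\qquad H_\zeta=g_{\zeta+1}(r)\,f(\tau r^2).
\]
The factor $e^{tu\cdot r}$ shifts the momentum to $k=p'-ts$. Put $K=k^2$, and let $\Phi_\zeta(K,\tau)$ be the Fourier transform of $H_\zeta$. Using $(\partial_k^2)^nK^a=4^n(-a)_n(1-a-\hd)_nK^{a-n}$ term by term gives
\begin{equation}\label{psi}
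\partial_K\Phi_\zeta=(\zeta+1)\psi_\zeta,\qquad\psi_\zeta=K^\zeta\,{}_2F_1\Big(-\zeta,-\zeta-\hd;1-\hd;-\frac{\tau s^2}{K}\Big).
\end{equation}
Since $\er^2$ becomes $-4(\epsilon\cdot p)^2\partial_K^2$, we obtain \eqref{scalar} with
\begin{equation}\label{Yint}
\cY_\zeta=\int_0^1dt\,\partial_K\psi_\zeta .
\end{equation}
Appendix \ref{appB} shows that this integral equals \eqref{Ysum}.

In \cite{FT}, the terms called $U$ and $R$ contribute $1$ and $-(j-1)/(j-1-\hd)$ to the $j$-th TT coefficient. Their sum is $d/(d+2-2j)$, so the two tensors agree.

\subsection{The fermion tensor}

The symbol $\slashed k(k^2)^m$ has kernel $c_m\,\slashed r\,g_{m+1}$, with $c_m=-i/(2m+2)$ and $g_{m+1}\propto|r|^{-2\Delta'-1}$. In even $d$ we treat both chiralities together. By \eqref{ids}, the expression \eqref{kernel} is
\[
c_m\,g_{m+1}\Big[\slashed v+\slashed r\,\Sigma(\omega)+\hf\lambda\slashed r-(\Delta'+\hf)\frac{\er^2}{r^2}\av f\,\slashed r\Big].
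\]

Write $\gamma(a,b,c)$ for the antisymmetrized product of $\slashed a,\slashed b,\slashed c$. We insert \eqref{TT} and use
\[
2\slashed r\,\Sigma(a\wedge b)=\gamma(r,a,b)+(r\cdot a)\slashed b-(r\cdot b)\slashed a,\qquad
(u\cdot r)\av f=e^{u\cdot r}-1-r^2\av{(1-2t)f'},
\]
the latter being an integration by parts in $t$. The terms proportional to $\slashed r$ combine into $\slashed\partial H_m$, and the result is
\begin{multline}\label{fk}
c_m\er\Big\langle\Big[\tfrac14\gamma(r,u,\epsilon)+\slashed\epsilon+\hf\er\big(\slashed\partial+(t-\hf)\slashed u\big)\Big]H_m\Big\rangle\\
-\tfrac14c_m\er\,\slashed\epsilon\,\Big[(1+e^{u\cdot r})g_{m+1}+\av{\partial_\tau H_m}\Big].
\end{multline}

Now Fourier transform, with $r\to i\partial_k$ and $\partial\to ik$. Note that $k+(t-\hf)s=\hf(p+p')$. Apart from the factor $c_m$, the three terms on the first line give
\[
-i(\epsilon\cdot p)\,\gamma(p,s,\epsilon)\,\partial_K^2\Phi_m,\qquad
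i\slashed\epsilon\,\epsilon\cdot\partial_k\Phi_m,\qquad
-i(\epsilon\cdot p)^2(\slashed p+\slashed p')\,\partial_K^2\Phi_m-i\slashed\epsilon\,\epsilon\cdot\partial_k\Phi_m .
\]
Also $\gamma(p,s,\epsilon)+(\epsilon\cdot p)(\slashed p+\slashed p')=\slashed p'\slashed\epsilon\slashed p+(p\cdot p')\slashed\epsilon$. Adding the second line of \eqref{fk}, we find $E(p',p)=-\hf(\epsilon\cdot p)[\cY_m\,\slashed p'\slashed\epsilon\slashed p+Z_m\slashed\epsilon]$, where
\begin{equation}\label{Z}
Z_m=(p\cdot p')\,\cY_m+\hf\Big[(p^2)^m+(p'^2)^m+\int_0^1dt\,\partial_\tau\psi_m\Big].
\end{equation}
Appendix \ref{appB} shows that $Z_m=\cY_{m+1}$. This proves \eqref{fermion}.

The first two cases are simple. We have $\cY_0=0$, $\cY_1=1$ and $\cY_2=p^2+p'^2+2s^2/(d-2)$. So $m=0$ gives the usual vertex $-\hf(\epsilon\cdot p)\slashed\epsilon$ of $\slashed D=-i\slashed\nabla$. For $m=1$ we get the variation of $\slashed D^3$ plus $-2P_{\mu\nu}\gamma^\mu p^\nu$, which is the Schouten coupling of the known third-order operator \cite{Fi}.

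\section{The Weyl obstructions}\label{s6}

Let $G$ be long with $\ell_0>0$, and suppose that a local $T^{\mu\nu}$ has the four properties. We derive a contradiction.

\subsection{The zero modes of a long operator}

Every $V$ occurs in the $2\ell_1$-th tensor power of the Dirac representation. Put $\cI(r)=(\slashed r/|r|)^{\otimes2\ell_1}$, so that $\cI^2=1$. The space $V'=\cI(r)V$ is independent of $r$, because a product of two unit vectors lies in $\mathrm{Spin}(d)$. The kernel $|r|^{-2\nu}\cI(r)$ is a product of spinor and scalar two-point functions. It is therefore conformally invariant, with dimension $\nu$ at each end.

As a distribution, this kernel continues meromorphically in $\nu$, with simple poles whose residues are supported at $r=0$ \cite{GS}. Invariance passes to the residues (compare \cite{CO}). Hence
\begin{equation}\label{res}
G(r)=\mathop{\rm Res}_{\nu=d+\ell_0}|r|^{-2\nu}\cI(r)\big|_V
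\end{equation}
is a covariant differential operator. We shall see in \eqref{trace} that it is nonzero, so by K1 it is the long operator, up to scale.

At $\nu=-\ell_0$ the same kernel, read as a map from $V'$ to $V$, is a polynomial:
\begin{equation}\label{poly}
|r|^{2\ell_0}\cI(r)=(r^2)^{\ell_0-\ell_1}\,\slashed r^{\,\otimes2\ell_1}=\sum_i\pi_i(y)\otimes\bar\pi_i(x).
\end{equation}
The sum is finite and $\fg$-invariant. The $\pi_i$ and $\bar\pi_i$ are polynomial fields of the same types as $\phi$ and $\bar\phi$. They have degree at most $2\ell_0$, whereas $G$ has order $d+2\ell_0$. Therefore
\begin{equation}\label{zero}
G^t\bar\pi_i=0,\qquad G^t\cL_\eta\bar\pi_i=\cL_\eta G^t\bar\pi_i=0 .
\end{equation}

Multiply \eqref{res} by \eqref{poly} and take the trace. This gives $\dim V$ times the residue of $|r|^{-2\nu}$ at $\nu=d$. That distribution has a pole at each $\nu=\hd+n$, $n=0,1,\dots$, with residue a nonzero multiple of $(\partial^2)^n\delta(r)$ \cite{GS}. Because $d$ is even, $\nu=d$ is one of these poles. So for every function $\theta$,
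\begin{equation}\label{trace}
\sum_i\bar\pi_i\,G(\theta\pi_i)=c\,(\partial^2)^{d/2}\theta,\qquad c\ne0 .
\end{equation}

\subsection{A current that cannot exist}

In \eqref{WardT} take $\xi=\chi\eta$ and $\sigma=\chi\,\partial\cdot\eta/d$, with $\eta\in\fg$ and $\chi$ a test function. Then $h_{\xi,\sigma}=2\partial_{(\mu}\chi\,\eta_{\nu)}$ and $\cL_{\xi,\sigma}=\chi\cL_\eta+\hf\Sigma(\partial\chi\wedge\eta)$. It follows that
\[
J^\mu_\eta(\bar\phi,\phi)=T^{\mu\nu}\eta_\nu-\hf\big[(\Sigma(e^\mu\wedge\eta)\bar\phi)\,G\phi+(G^t\bar\phi)\,\Sigma(e^\mu\wedge\eta)\phi\big]
\]
satisfies the pointwise identity
\begin{equation}\label{divJ}
\partial_\mu J^\mu_\eta=-(\cL_\eta\bar\phi)\,G\phi-(G^t\bar\phi)\,\cL_\eta\phi .
\end{equation}
Every term in $J$ is a product of primaries, with $\eta$ counted as a vector of dimension $-1$. So $J$ is a covariant trilinear map from $(\eta,\bar\phi,\phi)$ to vectors of dimension $d-1$. This is where $\mathrm P_{\rm pr}$ is used.

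Let $\eta_A$ and $\eta^A$ be bases of $\fg$ dual under its invariant form. For a scalar $\theta$ of dimension zero, define
\begin{equation}
j^\mu(\theta)=\sum_{A,i}J^\mu_{\eta_A}\big(\cL_{\eta^A}\bar\pi_i,\ \theta\pi_i\big).
\end{equation}
Both $\sum_A\eta_A\otimes\eta^A$ and $\sum_i\pi_i\otimes\bar\pi_i$ are invariant. Hence $\theta\mapsto j^\mu(\theta)$ is a conformally covariant differential operator.

In the usual normalization, the Casimir $\sum_A\cL_{\eta_A}\cL_{\eta^A}$ acts on fields of the type of $\bar\phi$ as the number $\mathcal C=\ell_0(\ell_0+d)+C_2(V')$. Here $C_2(V')\ge0$ is the Casimir of $\mathrm{Spin}(d)$. Since $\ell_0>0$, we have $\mathcal C>0$. Equations \eqref{divJ}, \eqref{zero} and \eqref{trace} give
\[
\partial_\mu j^\mu(\theta)=-\mathcal C\,c\,(\partial^2)^{d/2}\theta .
\]
By translation and rotation covariance, the symbol of $j^\mu$ is $k^\mu$ times a polynomial in $k^2$. It is therefore fixed by its divergence:
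\begin{equation}\label{j}
j^\mu(\theta)=-\mathcal C\,c\;\partial^\mu(\partial^2)^{d/2-1}\theta .
\end{equation}

But \eqref{j} is not covariant for $d\ge4$. Take $\eta=[0,0,0,b]_0$ and $\theta=(x^2)^{d/2-1}$. At the origin $\cL_\eta$ annihilates every field, so $\cL_\eta j^\mu(\theta)$ vanishes there. On the other hand,
\[
\cL_\eta\theta=(\hd-1)(b\cdot x)(x^2)^{d/2-1},\qquad\partial^2\big[(b\cdot x)(x^2)^n\big]=2n(2n+d)(b\cdot x)(x^2)^{n-1}.
\]
So $j^\mu(\cL_\eta\theta)$ is a nonzero constant multiple of $b^\mu$. This is the contradiction.

We have proved (a)$\Rightarrow$(c). Together with section \ref{s22} and K2, this proves result 4. The critical operator $(-\partial^2)^{d/2}$ escapes the argument because its Casimir $\mathcal C$ vanishes.

\appendix

\section{The transverse-traceless Wilson line}\label{appA}

Consider one-forms $\epsilon_\mu e^{u\cdot w}[c_1\epsilon,\ c_2\,u\wedge\epsilon,\ 0,\ c_3u^2\epsilon]_w$. By \eqref{deriv} they are divergence-free, so $\partial^\nu F_{\nu\mu}=\partial^2a_\mu$. The Laplacian acts on them as
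\[
(c_1,c_2,c_3)\mapsto u^2\big(c_1-2c_2-(d-2)c_3,\ c_2+2c_3,\ c_3\big).
\]
For a TT wave, $P_{\mu\nu}=-u^2h_{\mu\nu}/(2d-4)$. So $a(h)$ corresponds to $\hf(1,1,-\frac1{d-2})$. By induction, $(\partial^2)^na$ corresponds to
\[
\hf(u^2)^n\Big((1-n)q_n,\ q_n,\ -\frac1{d-2}\Big),\qquad q_n=1-\frac{2n}{d-2}=\frac{(2-\hd)_n}{(1-\hd)_n}.
\]
Summing \eqref{bulk} with $\varrho=z^2$ gives
\[
\cA_\mu=\epsilon_\mu e^{u\cdot w}\big[\hf(f-\varrho f')\epsilon,\ \hf f\,u\wedge\epsilon,\ 0,\ -f'\epsilon\big]_w .
\]

Set $w=y+tr$, move the base point to $y$ using \eqref{shift} with $\rho=-tr$, contract with $r^\mu$, and integrate over $t$. This gives \eqref{TT} directly, except that the coefficient of $\er\epsilon$ in $v$ appears as
\[
\hf\av{f-t(u\cdot r)f-t(1-2t)r^2f'} .
\]
Integration by parts in $t$ gives
\begin{equation}\label{ibp}
(u\cdot r)\av{tf}=e^{u\cdot r}-\av f-r^2\av{t(1-2t)f'},
\end{equation}
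which turns that coefficient into $\av f-\hf e^{u\cdot r}$. Equation \eqref{ibp} also gives the second identity in \eqref{ids}.

For the first identity in \eqref{ids}, differentiate \eqref{TT}:
\[
(u-\partial_r)\cdot v=\er^2\big\langle\hf\tau u^2f-2t\tau(u\cdot r)f'+\big((d+2)t^2-2\tau\big)f'+2t^2\varrho f''\big\rangle .
\]
In the first term use the differential equation $u^2f=(2d-4)f'-4\varrho f''$. Integrating the second term by parts gives $2\av{(2t-3t^2)f'+t(1-2t)\varrho f''}$. The $f''$ terms then cancel, and the $f'$ terms add up to $d\av{tf'}$, as required.

\section{Identities for the form factors}\label{appB}

\subsection{The Gegenbauer sum}

Let $D_t=K+\tau s^2=tp^2+(1-t)p'^2$. Differentiating \eqref{psi} and applying Pfaff's transformation gives
\[
\partial_K\psi_\zeta=\zeta\,D_t^{\zeta-1}\,{}_2F_1\big(1-\zeta,1+\zeta;1-\hd;\tau s^2/D_t\big).
\]
Take $\zeta$ to be a positive integer. Laplace's integral for the Gegenbauer polynomials \cite[\S18.10]{DLMF} can be written
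\[
\int_0^1dt\,\tau^nD_t^{\,l}=\frac{n!^2\,l!}{(2n+l+1)!}\,M^l\,C^{(n+1)}_l\Big(\frac{p^2+p'^2}{2M}\Big).
\]
So \eqref{Yint} becomes
\[
\cY_\zeta=\sum_{n=0}^{\zeta-1}\frac{n!\,(-s^2)^n}{(1-\hd)_n}\,M^{\zeta-1-n}\,C^{(n+1)}_{\zeta-1-n}\Big(\frac{p\cdot p'}{M}+\frac{s^2}{2M}\Big).
\]
Expand about $p\cdot p'/M$, using $\partial_xC_l^{(\alpha)}=2\alpha\,C_{l-1}^{(\alpha+1)}$. By the Chu--Vandermonde identity, the coefficient of $(s^2)^{j-1}M^{\zeta-j}C^{(j)}_{\zeta-j}$ is
\[
\sum_{n=0}^{j-1}\frac{(1-j)_n}{(1-\hd)_n}=\frac{(-\hd)_{j-1}}{(1-\hd)_{j-1}}=\frac{d}{d+2-2j}.
\]
This proves \eqref{Ysum} for positive integer $\zeta$.

For real $\zeta$ we use the same continuation as \cite{FT},
\[
C^{(j)}_{\zeta-j}(x)=\frac{(\zeta-j+1)_{2j-1}}{(2j-1)!}\,{}_2F_1\Big(j-\zeta,j+\zeta;j+\hf;\frac{1-x}2\Big).
\]
At each order in $s$, both \eqref{Ysum} and \eqref{Yint} are $(p^2)^\zeta$ times a polynomial in $\zeta$. Their equality therefore extends to all $\zeta$.

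\subsection{Proof that $Z_m=\cY_{m+1}$}

Let a dot denote $d/dt$. Then $\dot\tau^2=1-4\tau$ and $p\cdot p'=K-\tau s^2+\hf\dot\tau\dot K$. Integrating $d(\dot\tau\psi_m)/dt$ from $0$ to $1$ gives
\[
(p^2)^m+(p'^2)^m=\int_0^1dt\,\big[2\psi_m-\dot\tau\dot K\,\partial_K\psi_m-(1-4\tau)\partial_\tau\psi_m\big].
\]
Substituting both facts into \eqref{Z},
\[
Z_m=\int_0^1dt\,\big[\psi_m+2\tau\partial_\tau\psi_m+(K-\tau s^2)\partial_K\psi_m\big].
\]
Write $\psi_m=K^m\sum_n\beta_n(-\tau s^2/K)^n$, with $\beta_n=(-m)_n(-m-\hd)_n/[n!(1-\hd)_n]$ and $\beta_{-1}=0$. The corresponding coefficients of the integrand are
\[
(m+1+n)\beta_n+(m+1-n)\beta_{n-1}=(m+1)\frac{(-m)_n(-m-1-\hd)_n}{n!\,(1-\hd)_n}.
\]
These are the coefficients of $\partial_K\psi_{m+1}$, so $Z_m=\cY_{m+1}$ by \eqref{Yint}.

\end{document}
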